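# Faster and More General Meta-Theorems for Monotone Submodular Maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishihata, Maehara and Rigaux (2018) gave three algorithms for maximizing a monotone submodular function over the solutions of a logical formula on an $n$-vertex graph. We strengthen all three.

(1) For monadic second-order constraints on graphs of bounded treewidth, we obtain factor $O(\log\kappa)$ in $O(n^{1+\epsilon})$ time, where $\kappa$ is the size of an optimal solution. The earlier result was factor $O(\log n)$ in $n^{O(1)}$ time.

(2) For first-order constraints on graphs of low degree, we lower the factor from $2$ to $e/(e-1)+\epsilon$, still in $O(n^{1+\epsilon})$ time.

(3) For first-order constraints with $k$ free variables, we obtain factor $\lfloor\log_2k\rfloor+1$ in $O(n^6)$ time on every monadically dependent class, and in $O(n^{1+\epsilon})$ time on every nowhere dense class. The earlier result required bounded expansion and $n^{O(\log k)}$ time. Within that larger time bound, we show that the best possible factor is $\Theta(\log k/\log\log k)$.

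## 1 Introduction

### 1.1 Problems and Results

Let $G$ be a graph with $n$ vertices, and let $f\colon 2^{V(G)}\to\mathbb R_{\ge0}$ be monotone and submodular. Ishihata, Maehara and Rigaux [24] introduced the following problems.

**Definition 1.1 (MSO-constrained problem).** For a monadic second-order formula $\phi(X)$, maximize $f(U)$ over the sets $U$ with $G\models\phi(U)$.

**Definition 1.2 (FO-constrained problem).** For a first-order formula $\phi(x_1,\dots,x_k)$, maximize $f(\{u_1,\dots,u_k\})$ over the tuples with $G\models\phi(u_1,\dots,u_k)$.

An algorithm has *factor* $\alpha$ if it returns a feasible solution of value at least $\mathrm{OPT}/\alpha$ whenever a feasible solution exists. It maintains a working set of vertices, and each insertion, deletion or evaluation of $f$ on that set takes unit time.

The graph class $\mathcal G$, the formula and $\epsilon>0$ are fixed, and multiplicative constants in running times may depend on them. Logarithms are binary. All our algorithms are deterministic.

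**Theorem 1.1.** Let $\mathcal G$ have bounded treewidth. Suppose that some optimal solution has at most $\kappa$ vertices, where $\kappa\ge2$ need not be known. The MSO-constrained problem on $\mathcal G$ can be approximated

- (a) within $O(\log\kappa)$ in $O(n^{1+\epsilon})$ time, where the constant in the factor depends on $\mathcal G$, $\phi$ and $\epsilon$;
- (b) within $\lfloor\log\kappa\rfloor+1$ in $n^{O(1)}$ time.

**Theorem 1.2.** Let $\mathcal G$ have low degree. The FO-constrained problem on $\mathcal G$ can be approximated within $e/(e-1)+\epsilon$ in $O(n^{1+\epsilon})$ time.

Our main result concerns monadically dependent classes. They include all classes of bounded expansion, all nowhere dense classes and all classes of bounded twin-width.

**Theorem 1.3.** Let $\mathcal G$ be monadically dependent.

- (a) The FO-constrained problem on $\mathcal G$ can be approximated within $\lfloor\log k\rfloor+1$ in $O(n^6)$ time, using $O(n^{1+\epsilon})$ evaluations of $f$. If $\mathcal G$ is nowhere dense, the time is $O(n^{1+\epsilon})$.
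- (b) For every fixed integer $b\ge2$, it can be approximated within $\lceil\log_bk\rceil+1$ in $O(n^6+n^{b+2})$ time.

Taking $b=\lceil\log k\rceil$ gives factor $O(\log k/\log\log k)$ in $n^{O(\log k)}$ time. This is optimal, without any complexity assumption.

**Theorem 1.4.** For every integer $c\ge1$ there is $\gamma>0$ such that the following hold on trees, even for randomized algorithms with success probability $1/2$.

- (a) For every large $k$, there is a first-order formula with $k$ free variables for which factor $\gamma\log k/\log\log k$ cannot be achieved with $O(n^{(\log k)^c})$ evaluations.
- (b) There is a monadic second-order formula for which factor $\gamma\log n/\log\log n$ cannot be achieved with $O(n^{(\log n)^c})$ evaluations.

Theorems 1.1 and 1.3(a) are therefore within a doubly logarithmic factor of the best possible. We do not close that gap.

### 1.2 Background and Motivation

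#### 1.2.1 Submodular maximization

Under a matroid constraint, the continuous greedy algorithm has factor $e/(e-1)$ [7]. Polynomially many evaluations do not give a better constant, even for a cardinality constraint [26]. Hence the constant in Theorem 1.2 cannot be lowered for all $k$.

For paths and trees, the standard method is the recursive greedy algorithm of Chekuri and Pál [9]. Ghuge and Nagarajan [20] obtained factor $O(\log k/\log\log k)$ for submodular tree orienteering in quasi-polynomial time. For submodular orienteering, Rohwedder [29] recently reached a subpolynomial factor in polynomial time, and Chekuri et al. [10] proved a conditional lower bound of order $\log n/\log\log n$. Our greedy procedures are variants of recursive greedy.

#### 1.2.2 Algorithmic metatheorems

First-order model checking takes almost linear time on nowhere dense classes [22]. Dreier, Mählmann and Toruńczyk [16] have now proved it fixed-parameter tractable on every monadically dependent class. On every other hereditary class it is $\mathrm{AW}[*]$-hard [15], and so is deciding feasibility in our problem. Thus Theorem 1.3(a) covers every hereditary class on which an exponent independent of $\phi$ can be expected.

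Explicitly given weight and counting objectives have been studied in [17, 19, 31]. For submodular objectives given by an oracle, we know of no improvement on [24]. Table 1 compares the results.

**Table 1.** Running time and approximation factor.

| Logic | Class | Ishihata et al. [24] | This paper |
|---|---|---|---|
| MSO | bounded treewidth | $n^{O(1)}$, $O(\log n)$ | $O(n^{1+\epsilon})$, $O(\log\kappa)$ |
| FO | low degree | $O(n^{1+\epsilon})$, $2$ | $O(n^{1+\epsilon})$, $e/(e-1)+\epsilon$ |
| FO | bounded expansion | $n^{O(\log k)}$, $O(\log k)$ | $O(n^{1+\epsilon})$, $\lfloor\log k\rfloor+1$ |
| FO | nowhere dense | open | $O(n^{1+\epsilon})$, $\lfloor\log k\rfloor+1$ |
| FO | monadically dependent | not considered | $O(n^6)$, $\lfloor\log k\rfloor+1$ |

### 1.3 Difficulty of the Problems

**Bounded treewidth.** The objective of a subproblem depends on what has already been selected, so its solution cannot be reused. Guessing an automaton state at each of $\Theta(\log n)$ levels gives an exponent that depends on the formula.

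**Low degree.** The local pieces of a solution must be far apart. This is not a matroid constraint, so continuous greedy does not apply directly.

**Monadically dependent classes.** The algorithm of [24] uses quantifier elimination for bounded expansion and guesses a vertex at each of $\log k$ levels. We need a replacement for both steps. Monadically dependent classes have decompositions of almost bounded merge-width [14], but model checking uses them for dynamic programming, which reuses subproblems. We need a representation of the solutions that is small without any sharing.

### 1.4 Proof Outlines

#### 1.4.1 Proof Outline of Theorem 1.1

We cut a balanced decomposition into blocks of constant height $s$. Each subproblem below a block is called $O(s)$ times, rather than exponentially often in $s$. The part containing most of the optimum is solved last, so the factor grows only when the size of the optimum halves.

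#### 1.4.2 Proof Outline of Theorem 1.2

Hashing writes the feasible set as the union of the bases of $O(n^\epsilon)$ partition matroids. We run continuous greedy on each.

#### 1.4.3 Proof Outline of Theorem 1.3

We show that the solutions are generated by an AND-OR *tree* of size $O(n^{1+\epsilon})$. This is a factorized representation in the sense of [28], with overlapping unions allowed.

To build it, we find a sparse family of cuts that splits every small vertex set, where each cut is defined by boundedly many parameters. We combine flip-separability [5] with neighborhood covers [12, 13]. The link between them is that closeness in *all* flips with a bounded number of parameters from a set $S$ is defined by one fixed formula, however large $S$ is.

#### 1.4.4 Proof Outline of Theorem 1.4

An ordinary solution has roughly the value of the survival probability of a critical branching process, as in hard instances for group Steiner tree [23]. We hide a solution of constant value by smoothing the objective, following the idea of [25].

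## 2 Monadic Second-Order Logic on Bounded Treewidth Graphs

### 2.1 Preliminaries

#### 2.1.1 Greedy inequalities

Subtracting $f(\emptyset)$ only makes approximation harder, so we assume $f(\emptyset)=0$. An *objective* is a monotone submodular function $g$ with $g(\emptyset)=0$. Its marginal function $g_A(X)=g(A\cup X)-g(A)$ is again an objective. We say that $S$ *$\alpha$-dominates* $U$ for $g$ if $g(U)\le\alpha g(S)$.

The next lemma refines the usual analysis of recursive greedy [9, 24].

**Lemma 2.1.** Let $g$ be an objective.

- (a) If $S_1$ $\beta$-dominates $U_1$ for $g$, and $S_2$ $\alpha$-dominates $U_2$ for $g_{S_1}$, then $S_1\cup S_2$ $\max(\beta+1,\alpha)$-dominates $U_1\cup U_2$ for $g$.
- (b) Let $C_i=S_1\cup\dots\cup S_i$ for $0\le i\le d$, and let $I\subseteq[d]$. If $S_i$ $\alpha$-dominates $U_i$ for $g_{C_{i-1}}$ for every $i\in I$, then
$$g\Big(\bigcup_{i\in I}U_i\Big)\le g(C_d)+\alpha\,g\Big(\bigcup_{i\in I}S_i\Big).$$

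*Proof.* For (a),
$$g(U_1\cup U_2)\le g(U_1)+g(S_1)+g_{S_1}(U_2)\le(\beta+1)g(S_1)+\alpha g_{S_1}(S_2).$$
For (b), the left side is at most
$$g(C_d)+\sum_{i\in I}g_{C_{i-1}}(U_i)\le g(C_d)+\alpha\sum_{i\in I}g_{C_{i-1}}(S_i).$$
Each term of the last sum is at most the gain of $S_i$ over the earlier sets $S_j$ with $j\in I$. These gains telescope. ∎

#### 2.1.2 Balanced automata

We use Courcelle's automaton construction [11], applied to a tree decomposition of logarithmic depth [4]. See [2] for its circuit form.

**Theorem 2.2 ([4, 11]).** For fixed $\phi(X)$ and bounded treewidth, there is a constant $W$ such that the following can be computed in $O(n)$ time.

- A full binary tree with $O(n)$ nodes and depth $O(\log n)$, in which each vertex of $G$ is attached to its own leaf. Let $V_x$ be the set of vertices attached below a node $x$.
- A family $\mathcal F(x,q)\subseteq2^{V_x}$ for each leaf $x$ and each *state* $q\in[W]$.
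- A set of *transitions* $(q,q_y,q_z)\in[W]^3$ for each inner node $x$ with children $y,z$.

For an inner node $x$, let $\mathcal F(x,q)$ consist of the sets $U_y\cup U_z$ with $U_y\in\mathcal F(y,q_y)$ and $U_z\in\mathcal F(z,q_z)$ for some transition $(q,q_y,q_z)$. Then $\mathcal F(\mathrm{root},1)$ is the family of feasible sets.

In one bottom-up pass, we delete every transition that involves an empty family.

### 2.2 Proof of Theorem 1.1

Fix an integer $s\ge1$ and put $M=2^sW$. The *block* of an inner node $v$ consists of $v$ and the nodes at most $s$ levels below it. Its *exits* are the nodes with no child in the block. There are at most $2^s$ of them.

Let $z\ne v$ be a node of the block. A *configuration* of $(z,q)$ is an assignment $\sigma$ of states to the exits in the subtree of $z$, obtained by starting with $q$ at $z$ and following transitions downwards. The members of $\mathcal F(z,q)$ are exactly the unions $\bigcup_uU_u$ with $U_u\in\mathcal F(u,\sigma(u))$ for some configuration $\sigma$.

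We use two procedures. Sweep always refers to the block of the call to Solve that invoked it. "Best" means having the largest value of $g$.

**Algorithm 1: Sweep$(z,q,g)$.**

1. List the pairs $(u_1,p_1),\dots,(u_d,p_d)$ of an exit and a state that occur in configurations of $(z,q)$. Here $d\le M$.
2. Put $C_0=\emptyset$. For $i=1,\dots,d$, let $S_i=\mathrm{Solve}(u_i,p_i,g_{C_{i-1}})$ and $C_i=C_{i-1}\cup S_i$.
3. Return the best of the sets $\bigcup\{S_i:\sigma(u_i)=p_i\}$ over all configurations $\sigma$.

**Algorithm 2: Solve$(v,q,g)$.**

1. If $v$ is a leaf, return the best member of $\mathcal F(v,q)$.
2. Put $P(v,q)=\emptyset$, leaving the other entries of $P$ undefined. Visit the non-exit nodes $x$ of the block from the top down. Consider each transition at $x$ whose first state $p$ has $P(x,p)$ defined. For both ways of naming the children $y,z$, with states $p_y,p_z$ in this transition, form
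$$P(x,p)\cup\mathrm{Sweep}(z,p_z,g_{P(x,p)}).$$
Let $P(y,p_y)$ be the best set formed for $(y,p_y)$.
3. Return the best of the sets $P(u,p)\cup\mathrm{Solve}(u,p,g_{P(u,p)})$, where $u$ is an exit and $P(u,p)$ is defined.

By induction, the union of $P(x,p)$ with any member of $\mathcal F(x,p)$ belongs to $\mathcal F(v,q)$. Hence Solve returns a member of $\mathcal F(v,q)$.

Define $\alpha(0)=1$, and $\alpha(m)=\alpha(\lfloor m/2\rfloor)+M+s+1$ for $m\ge1$. This function is nondecreasing, and $\alpha(m)=O(\log m)$.

**Lemma 2.3.** The output of Solve$(v,q,g)$ $\alpha(|U|)$-dominates every $U\in\mathcal F(v,q)$.

*Proof.* We use induction on the height of $v$. Leaves and the case $U=\emptyset$ are trivial.

First consider the output $S$ of Sweep$(z,p,g')$, and let $U'\in\mathcal F(z,p)$. Every $S_i$ lies in some candidate of Step 3, so $g'(C_d)\le\sum_ig'(S_i)\le Mg'(S)$. Apply Lemma 2.1(b) and the induction hypothesis to a configuration generating $U'$. It follows that $S$ $(\alpha(|U'|)+M)$-dominates $U'$ for $g'$.

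Now let $m=|U|$, and fix transitions generating $U$. Walk from $x_0=v$ to an exit $x_j$, always entering a child that contains at least as many vertices of $U$ as its sibling. Let $p_i$ be the state at $x_i$. Every sibling left behind contains at most $\lfloor m/2\rfloor$ vertices of $U$.

Put $\beta=\alpha(\lfloor m/2\rfloor)+M$. We claim that $P(x_i,p_i)$ $(\beta+i)$-dominates $U\setminus V_{x_i}$. This is trivial for $i=0$. For the next index, apply Lemma 2.1(a) and the bound for Sweep to the candidate formed from the fixed transition at $x_i$. Replacing that candidate by the best one preserves domination.

Finally, apply Lemma 2.1(a) to the candidate for $(x_j,p_j)$ in Step 3. Its factor is at most $\max(\beta+s+1,\alpha(m))=\alpha(m)$. ∎

**Lemma 2.4.** If $s$ is a sufficiently large constant, Solve$(\mathrm{root},1,f)$ takes $O(n^{1+\epsilon})$ time.

*Proof.* Fix an exit $u$ of one call to Solve. Step 3 calls $u$ at most $W$ times. At most $s$ nodes $z\neq v$ of the block have $u$ in their subtree. Each is swept at most $W^3$ times, and each sweep calls $u$ at most $W$ times. So $u$ is called at most $2sW^4$ times.

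Consequently, over the whole run, any node is called at most
$$(2sW^4)^{1+O(\log n)/s}=O(n^{\epsilon/2})$$
times, provided $s$ is large.

Apart from recursion, a call at $v$ handles $O(1)$ subsets of $V_v$. The set defining the marginal function stays in the working set, with multiplicities recorded. Thus the call costs $O(1+|V_v|)$. These costs sum to $O(n\log n)$ over all nodes. ∎

The two lemmas prove part (a). For part (b), take $s=1$, which gives polynomial time. Sweep is then a single call to Solve, and Step 2 loses nothing because $P(v,q)=\emptyset$. The induction therefore works with $\alpha(0)=0$ and $\alpha(m)=\alpha(\lfloor m/2\rfloor)+1=\lfloor\log m\rfloor+1$. This proves Theorem 1.1.

## 3 First-Order Logic on Low Degree Graphs

### 3.1 Preliminaries

A class has *low degree* if its graphs have maximum degree $O(n^\delta)$ for every $\delta>0$. We write $N_G(\bar u,r)$ for the set of vertices within distance $r$ of an entry of $\bar u$.

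**Lemma 3.1 (Gaifman [18]; see [24, Section 3]).** There is $r$, depending only on $\phi$, such that on any given graph $\phi$ is equivalent to a disjunction of $O(1)$ formulas
$$\bigwedge_{I\in\Pi}\phi_I(\bar x_I)\ \wedge\bigwedge_{I\ne J\in\Pi}\operatorname{dist}(\bar x_I,\bar x_J)>r.$$
Here $\Pi$ is a partition of $[k]$. Each $\phi_I$ is decided by the subgraph induced on $N_G(\bar x_I,r)$, and it forces its arguments to be within distance $kr$ of each other. The truth values of finitely many fixed sentences determine which disjuncts occur.

On a low degree class, these sentences can be evaluated in $O(n^{1+\epsilon})$ time [21]. We also need a standard hashing fact.

**Lemma 3.2.** For $D\ge1$ and $n\ge2$, there is an explicit family of $O((D\log n)^3)$ subsets of $[n]$ with the following property. For every $a\in[n]$ and every $F\subseteq[n]\setminus\{a\}$ with $|F|\le D$, some member contains $a$ and avoids $F$.

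*Proof.* The integer $\prod_{x\in F}|a-x|$ has at most $D\log n$ prime divisors. Take all residue classes modulo each of the first $\lfloor D\log n\rfloor+1$ primes. ∎

### 3.2 Proof of Theorem 1.2

We treat each disjunct separately. Identify $V(G)$ with $[n]$, and let $\Delta\ge2$ bound the degree. The list $L_I$ of tuples satisfying $\phi_I$ can be computed in $n\Delta^{O(1)}$ time.

Let $\mathcal Y$ be the family of Lemma 3.2 for $D=k\Delta^{r+1}$. For every $(Y_1,\dots,Y_k)\in\mathcal Y^k$, define
$$L_I'=\{\bar u\in L_I:\ u_i\in Y_i\text{ for all }i\in I,\ \ N_G(\bar u,r)\cap Y_j=\emptyset\text{ for all }j\notin I\}.$$
Any choice of one tuple from each $L_I'$ is feasible, since tuples from different lists are at distance greater than $r$.

Conversely, every solution $\bar u$ of the disjunct arises in this way. Indeed, we can choose each $Y_j$ to contain $u_j$ and to avoid $N_G(u_i,r)$ for all $i$ outside the part containing $j$.

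We thus have $(\Delta\log n)^{O(1)}$ problems over the bases of partition matroids, and we discard those with an empty list. Each matroid has rank at most $k$ and $n\Delta^{O(1)}$ elements. The value of a set of tuples is $f$ of their union, which is a monotone submodular function.

Run continuous greedy [7] with a constant number $T$ of steps. Let $F$ be the multilinear extension and $y$ the current point. By the analysis in [7], each step increases $F$ by at least $T^{-1}(1-1/T)^k(\mathrm{OPT}-F(y))$. The final point therefore satisfies
$$F(y)\ge\big(1-e^{-(1-1/T)^k}\big)\,\mathrm{OPT}.$$

The support of $y$ never exceeds $kT$ elements, so each required expectation can be computed exactly in $O(1)$ time. Pipage rounding [7] shows that the support contains a base of value at least $F(y)$, and we find one by enumeration.

For large $T$, the factor is at most $e/(e-1)+\epsilon$. The total time is $n(\Delta\log n)^{O(1)}=O(n^{1+\epsilon})$. ∎

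## 4 First-Order Logic on Monadically Dependent Graphs

### 4.1 Preliminaries

#### 4.1.1 Monadic dependence and covers

A *transduction* adds boundedly many arbitrary unary predicates to a graph, defines a new edge relation by a fixed first-order formula, and takes an induced subgraph. A class is *monadically dependent* if no transduction produces all graphs from it. Transductions compose, so they preserve this property.

**Theorem 4.1 ([16]).** On a monadically dependent class, with boundedly many unary predicates added, a fixed first-order sentence can be evaluated in $O(n^{3+\delta})$ time for every $\delta>0$.

An *$r$-cover* of a graph $H$ is a family of at most $|V(H)|$ nonempty vertex sets, called *clusters*, with two properties. Each ball $N_H(v,r)$ lies in a cluster, and any two vertices of a cluster are at distance at most $4r$ in $H$. Its *overlap* is the largest number of clusters containing one vertex.

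**Theorem 4.2 ([12, 13]).** On a monadically dependent class, for fixed $r$ and $\delta>0$, an $r$-cover of overlap $O(n^\delta)$ can be computed in $O(n^{4+\delta})$ time.

We recall how the two papers combine. Taking the $r$-th power is a transduction, so let $r=1$. By [13], neighborhoods have at most $|A|^{1+o(1)}$ traces on any vertex set $A$. Welzl's algorithm [32] then orders the vertices so that every closed neighborhood is a union of $O(n^\delta)$ intervals.

As in [12], cut this order greedily into maximal segments that each lie in a closed neighborhood. The closed neighborhoods of the segments are the clusters. By maximality, an interval inside a closed neighborhood meets at most two segments, which bounds the overlap.

#### 4.1.2 Definable flips

Let $\bar s\in V(G)^K$. The *type* of a vertex over $\bar s$ records which $s_i$ it equals and which it is adjacent to. A *pattern* $\pi$ is a symmetric relation on types. The graph $G^{\pi,\bar s}$ is obtained by complementing the adjacency of every two distinct vertices whose types are related. We call it a *$K$-definable flip* with *parameters* $\bar s$.

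For fixed $K$ there are finitely many patterns, and all these graphs are produced by one transduction. Isolating the entries of $\bar s$ is an example of a $K$-definable flip.

The next statement is the flip-separability theorem of Bonnet et al. [5], applied to uniform weights on $X$. It incorporates the conversion to definable flips from [6], which is also stated in [5].

**Theorem 4.3 ([5, 6]).** For a monadically dependent class $\mathcal G$ and an integer $R$, there is $K\ge1$ with the following property. For every $G\in\mathcal G$ and $X\subseteq V(G)$ with $|X|\ge8$, some $K$-definable flip has at most $|X|/8$ vertices of $X$ in each ball of radius $R$.

We need to find such a flip without trying all $n^K$ parameter tuples.

**Lemma 4.4.** In the setting of Theorem 4.3, one can find in $O(n^{4+\delta})$ time a $K$-definable flip that has at most $|X|/2$ vertices of $X$ in each ball of radius $R$.

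*Proof.* Let $\mathcal R$ consist of all balls of radius $R$ in all $K$-definable flips. These sets are defined by finitely many formulas with parameters. Monadic dependence therefore bounds the VC-dimension of $\mathcal R$ by a constant $d$ [3].

Whether some member of $\mathcal R$ contains one given set and avoids another is a first-order sentence with two unary predicates. By branching on one element at a time, we can list the traces of $\mathcal R$ on any set $Y$ with $O(|Y|^{d+1})$ uses of Theorem 4.1.

Given a procedure listing the traces in $O(|Y|^{d+1})$ steps, the algorithm of Chazelle and Matoušek [8] computes, in $O(|X|)$ steps, a nonempty set $Z\subseteq X$ of constant size such that
$$\left|\frac{|B\cap Z|}{|Z|}-\frac{|B\cap X|}{|X|}\right|\le\frac18\qquad\text{for all }B\in\mathcal R.$$
Here this amounts to $O(n)$ uses of Theorem 4.1.

By Theorem 4.3, some flip has at most $|Z|/4$ vertices of $Z$ in each ball. Since $|Z|$ is bounded, this is a first-order property of $\bar s$ for each pattern. We find such a flip by fixing its parameters one at a time, with $O(n)$ further uses of Theorem 4.1. Each of its balls contains at most $3|X|/8$ vertices of $X$. ∎

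#### 4.1.3 Locality across a flip

The following is a standard consequence of locality; compare [6]. It is essential that $r$ does not depend on $K$.

**Lemma 4.5.** For every formula $\psi(\bar x,\bar y;\bar z)$ there is $r\ge1$ with the following property. For every $K$ and pattern $\pi$, there are finitely many formulas $\alpha_j,\beta_j$ such that
$$G\models\psi(\bar u,\bar v;\bar p)\iff G\models\bigvee_j\big(\alpha_j(\bar u;\bar p,\bar s)\wedge\beta_j(\bar v;\bar p,\bar s)\big)$$
for all $G,\bar p,\bar s$ and all tuples $\bar u,\bar v$ at distance greater than $r$ in $G^{\pi,\bar s}$.

*Proof.* Let $q$ be the quantifier rank of $\psi$. Color each vertex of $H=G^{\pi,\bar s}$ by its type over $\bar p\bar s$. An atom of $\psi$ with at most one parameter has a quantifier-free translation to the colored graph. An atom with two parameters needs one quantifier. Thus $\psi$ becomes a parameter-free formula of rank at most $q+1$.

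By Gaifman's theorem [18], this formula is a Boolean combination of sentences and $7^{q+1}$-local formulas. Put $r=2\cdot7^{q+1}+1$. The relevant neighborhoods of $\bar u$ and $\bar v$ are then disjoint and nonadjacent. By the Feferman–Vaught theorem for disjoint unions, each local formula is equivalent, on such tuples, to a Boolean combination of formulas about $\bar u$ alone and formulas about $\bar v$ alone.

Pass to disjunctive normal form, absorb the sentences into the $\alpha_j$, and translate back to $G$. ∎

### 4.2 Proof of Theorem 1.3

#### 4.2.1 Splitting families

An *$r$-cut* consists of sets $A,B\subseteq V(G)$ and a definable flip in which their distance exceeds $r$. In particular, $A$ and $B$ are disjoint. A pair $(A,B)$ *splits* a set $Z$ if $Z\subseteq A\cup B$ and $Z$ meets both sides.

A *$(k,r)$-splitting family* is a family of $r$-cuts such that every vertex set $Z$ with $2\le|Z|\le k$ is split by one of them. Its *load* is the maximum, over all vertices $v$, of the number of cuts with $v\in A\cup B$. We always discard cuts with an empty side.

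We first split the sets of large diameter. Given $k$ and $r\ge1$, put
$$r_0=0,\qquad r_{i+1}=4(r_i+r),\qquad\rho=2r_k.$$

**Lemma 4.6.** Let $H$ have at most $n$ vertices, and suppose that we are given $(r_i+r)$-covers of $H$ of overlap at most $\Delta$ for $0\le i<k$. Then there are $O((\Delta\log n)^3)$ pairs $(A,B)$ with $\operatorname{dist}_H(A,B)>r$ that together split every set $Z$ of at most $k$ vertices containing two vertices at distance greater than $\rho$. Each pair can be computed in time linear in the sizes of $H$ and the covers.

*Proof.* For each cover, apply Lemma 3.2 to its set of clusters, with $D=k\Delta$. For each resulting set of clusters, let $Y$ be their union, and output
$$A=\{u:N_H(u,r)\subseteq Y\},\qquad B=V(H)\setminus Y.$$
These sets are at distance greater than $r$, and one breadth-first search computes them.

Let $Z$ be as in the statement, and fix $z\in Z$. One of the $k$ intervals $(r_i,r_{i+1}]$ contains no distance from $z$ to another vertex of $Z$. Hence $Z=Z_1\cup Z_2$, where $Z_1$ lies within distance $r_i$ of $z$ and $Z_2$ lies beyond distance $r_{i+1}$. The assumption on $Z$ gives $Z_2\ne\emptyset$.

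Take a cluster $X\supseteq N_H(z,r_i+r)$ of the $(r_i+r)$-cover. Its vertices are within distance $r_{i+1}$ of $z$, so it misses $Z_2$. At most $k\Delta$ clusters meet $Z_2$. Some selected set of clusters contains $X$ and none of those. For this set, $Z_1\subseteq A$ and $Z_2\subseteq B$. ∎

The next lemma is the main step.

**Lemma 4.7.** Let $\mathcal G$ be monadically dependent. For all $k,r$ there is $K$ such that, for every $\epsilon>0$, one can compute in $O(n^6)$ time a $(k,r)$-splitting family of load $O(n^\epsilon)$ whose flips are $K$-definable.

*Proof.* Take $K$ from Theorem 4.3 for $R=8\rho$. For a nonempty set $S\subseteq V(G)$, define
$$d_S(u,v)=\max_{\pi,\ \bar s\in S^K}\operatorname{dist}_{G^{\pi,\bar s}}(u,v).$$
Such maxima over families of bounded flips also appear in the proof of flip-separability [5]. The function $d_S$ satisfies the triangle inequality, and it can only increase when $S$ grows.

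Fix a small $\delta>0$ and put $t=n^\delta$. We run the following procedure on $U=V(G)$.

**Algorithm 3: Split$(U)$.**

1. If $|U|\le8$, output $(\{u\},U\setminus\{u\})$ for each $u\in U$, with the flip isolating $u$, and stop.
2. Let $S$ consist of one arbitrary vertex. While some $v\in U$ has a ball $X=\{u\in U:d_S(u,v)\le4\rho\}$ of size greater than $\max(|U|/t,8)$, apply Lemma 4.4 to $X$ and add the parameters of the resulting flip to $S$.
3. For every pattern $\pi$ and $\bar s\in S^K$, apply Lemma 4.6 to $G^{\pi,\bar s}$. Output its pairs, intersected with $U$, together with this flip.
4. Let $J$ be the graph on $U$ joining distinct $u,v$ when $d_S(u,v)\le\rho$. Compute a $1$-cover of $J$, and call Split on each cluster.

*The set $S$ is small.* Before an iteration of Step 2, all ordered pairs from $X$ satisfy $d_S\le8\rho$. After it, at least half of them do not, and they never will again. Each iteration thus removes more than $|U|^2/(2t^2)$ of the $|U|^2$ pairs. So there are at most $2t^2$ iterations, and $|S|=O(t^2)$.

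*The covers have small overlap.* The condition $d_S(u,v)\le\rho$ reads
$$\forall s_1,\dots,s_K\in S\quad\bigwedge_\pi\ \operatorname{dist}_{G^{\pi,\bar s}}(u,v)\le\rho.$$
This is one fixed first-order formula, with $S$ as a unary predicate. Hence all the graphs $J$ belong to one transduction of $\mathcal G$. The same is true of the flips in Step 3. By Theorem 4.2, every cover we use has overlap at most $\Delta=O(n^{\delta^2})$.

*The recursion is shallow.* Two vertices of a cluster in Step 4 are at distance at most $4$ in $J$, so they satisfy $d_S\le4\rho$. Because Step 2 has ended, the cluster has at most $\max(|U|/t,8)$ vertices. The recursion depth is therefore at most $\lceil1/\delta\rceil$.

*Every set is split.* Let $Z\subseteq U$ with $2\le|Z|\le k$. If $|U|\le8$, Step 1 splits it. Otherwise, suppose first that two vertices of $Z$ satisfy $d_S>\rho$. They are then at distance greater than $\rho$ in a single flip of Step 3, and that step splits $Z$. In the remaining case, $Z$ is a clique of $J$. It lies in a cluster, and the recursive call splits it by induction.

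*Load and time.* Each vertex belongs to $O(\Delta^{\lceil1/\delta\rceil})=O(n^{2\delta})$ calls. Each call outputs $O(t^{2K}(\Delta\log n)^3)$ cuts. Hence the load is $O(n^{(2K+6)\delta})$. There are $O(n^{1+2\delta})$ calls, and each takes $n^{4+O(K\delta)}$ time. Since $K$ does not depend on $\delta$, a sufficiently small $\delta$ gives both bounds. ∎

#### 4.2.2 The nowhere dense case

A class is *nowhere dense* if, for each $r$, the $r$-subdivision of some complete graph is not a subgraph of any member. Such classes are monadically dependent [1]. We use three further facts, which also hold for subgraphs of their members.

- An $r$-cover of overlap $O(n^\delta)$ can be computed in $O(n^{1+\delta})$ time, with each cluster inducing a subgraph of radius at most $2r$ around a known center [22, Theorem 6.2].
- For every $R$ there are $a,\ell$ such that any $\ell$ vertices include $2a+2$ that are pairwise at distance greater than $R$ after at most $a$ other vertices are deleted. This is uniform quasi-wideness [27].
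- After $O(n^{1+\delta})$ preprocessing, one can test in constant time whether a tuple satisfies a fixed first-order formula [30].

**Lemma 4.8.** If $\mathcal G$ is nowhere dense, Lemma 4.7 holds with running time $O(n^{1+\epsilon})$.

*Proof.* We follow Splitter's strategy from [22]. A call receives sets $U\subseteq X\subseteq V(G)\setminus S$ such that
$$N_{G-S}(u,r)\subseteq X\qquad\text{for every }u\in U.$$
Initially $U=X=V(G)$ and $S=\emptyset$. A call with $X=\emptyset$ does nothing.

First, output the pairs of Lemma 4.6 for $G[X]$, intersected with $U$. By the invariant, they are $r$-cuts for the flip isolating $S$.

Next, compute a $(\rho+r)$-cover of $G[X]$, and put $R=2(\rho+r)$. For each cluster $X'$ with center $c$, do the following.

1. Store a breadth-first search tree of $G[X']$ rooted at $c$. It has depth at most $R$.
2. Let $T$ consist of $c$ and the vertices on the paths from $c$ to the root in the stored trees of all ancestor clusters in the recursion.
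3. For each $u\in T\cap U\cap X'$, output $(\{u\},(U\cap X')\setminus\{u\})$, with the flip isolating $u$.
4. Recurse with $X'\setminus T$, $S\cup T$ and $U'=\{u\in U\setminus T:N_{G[X]}(u,r)\subseteq X'\}$.

The invariant is preserved, because $N_{G-S}(u,r)=N_{G[X]}(u,r)$ for $u\in U$.

Let $Z\subseteq U$ with $2\le|Z|\le k$, and suppose that the first group of cuts does not split it. Then its pairwise distances in $G[X]$ are at most $\rho$, so its $r$-neighborhood lies in some cluster $X'$. Either $Z$ meets $T$ and is split in Step 3, or $Z\subseteq U'$.

To bound the depth, consider a branch with centers $c_1,c_2,\dots$, which are distinct. For $i<j$, the stored path from $c_j$ to $c_i$ has length at most $R$. It lies in the $i$-th cluster and misses every cluster after the $j$-th. Given any $2a+2$ centers, pairing them consecutively therefore produces $a+1$ disjoint paths. Deleting $a$ vertices cannot destroy all of them. Hence the branch has fewer than $\ell$ centers, and $|S|=O(1)$ throughout.

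Each vertex and edge occurs in $O(n^{\delta\ell})$ calls, and $G$ has $O(n^{1+\delta})$ edges [27]. The sets $U'$ are found by breadth-first search from the boundaries of the clusters. Thus the load is $n^{O(\delta\ell)}$ and the time is $n^{1+O(\delta\ell)}$. Choose $\delta$ small. ∎

#### 4.2.3 Factorizing the solutions

In an *AND-OR tree*, each node has a nonempty *scope* $Y\subseteq[k]$ and generates a set of maps $Y\to V(G)$.

- A leaf has scope $\{i\}$, is labeled by a vertex $u$, and generates the map $i\mapsto u$.
- An OR node has the same scope as its children and generates the union of their sets.
- An AND node has two children whose scopes partition its own. It generates all combinations of a map from each child.

**Theorem 4.9.** Let $\mathcal G$ be monadically dependent. The solutions of $\phi(x_1,\dots,x_k)$ with distinct entries, if there are any, are exactly the tuples generated by an AND-OR tree of depth less than $2k$ with $O(n^{1+\epsilon})$ leaves. The tree can be computed in $O(n^6)$ time, and in $O(n^{1+\epsilon})$ time if $\mathcal G$ is nowhere dense.

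*Proof.* Assume $\epsilon\le1$. Let $\psi$ have free variables indexed by $Y$, together with parameters $\bar p$. We define Build$(\psi,\bar p,U)$, which generates the injective maps $Y\to U$ satisfying $\psi$.

If $|Y|=1$, test each vertex of $U$, and return an OR node over those that pass.

Otherwise, choose $r$ large enough for Lemma 4.5 under every partition of $Y$ into two parts. Take a $(k,r)$-splitting family of load $O(n^{\epsilon/k})$. Consider

- each cut $(A,B,G^{\pi,\bar s})$ with both sides meeting $U$,
- each ordered partition of $Y$ into two nonempty parts, and
- each corresponding pair $\alpha_j,\beta_j$ from Lemma 4.5.

For each such choice, form an AND node with children
$$\mathrm{Build}(\alpha_j,\bar p\bar s,U\cap A)\qquad\text{and}\qquad\mathrm{Build}(\beta_j,\bar p\bar s,U\cap B).$$
Return an OR node over these AND nodes, discarding subtrees that generate nothing.

Every generated map satisfies $\psi$ by Lemma 4.5, and it is injective because $A\cap B=\emptyset$. Conversely, some cut splits the image of any injective solution. That cut induces a partition of $Y$, and Lemma 4.5 supplies an index $j$ for which both children generate the required parts.

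Start with Build$(\phi,\emptyset,V(G))$. Scopes shrink at each step, so there are at most $k$ levels of calls. The formulas $\alpha_j,\beta_j$ depend only on $\psi$, the partition and the pattern. Hence all formulas and radii that occur come from a finite list independent of $G$. We compute the required splitting families in advance, storing for each vertex the cuts that contain it.

A call whose domain contains $u$ makes $O(n^{\epsilon/k})$ calls whose domains contain $u$. Thus $u$ belongs to $O(n^\epsilon)$ calls and labels $O(n^\epsilon)$ leaves. Using the stored lists, all domains are formed in $O(n^{1+\epsilon})$ total time.

There remain $O(n^{1+\epsilon})$ tests at the leaves. In general we use Theorem 4.1, marking the tested vertex and the parameters by unary predicates. On a nowhere dense class, we treat the parameters as free variables and use the constant-time tests of [30]. ∎

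#### 4.2.4 Maximizing over an AND-OR tree

The value of a generated map is the value of its image.

**Lemma 4.10.** Consider an AND-OR tree with scope size $k$, depth less than $2k$ and $N$ leaves. An objective can be maximized over its generated maps

- (a) within factor $\lfloor\log k\rfloor+1$ in $O(N)$ time;
- (b) within factor $\lceil\log_bk\rceil+1$ in $O(N^{b+1})$ time, for every fixed integer $b\ge2$.

*Proof.* (a) At an OR node, solve every child and keep the best result. At an AND node, first solve the child with the smaller scope, obtaining a set $S$. Then solve the other child for $g_S$.

Each node is visited once. We show by induction that scope size $m$ gives factor $\lfloor\log m\rfloor+1$. Leaves are solved exactly, and OR nodes lose nothing. At an AND node, the first child has scope size at most $m/2$, hence factor at most $\lfloor\log m\rfloor$. Lemma 2.1(a) completes the induction.

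(b) Write $N_v$ for the number of leaves below $v$. A node of scope size $1$ is solved exactly by scanning those leaves.

Suppose that $v$ has scope size $m\ge2$. Call a node in its subtree *large* if its scope size exceeds $\max(1,m/b)$. A *pendant* is a node that is not large but has a large parent. That parent is necessarily an AND node.

A *derivation* from $v$ chooses one child at each OR node it reaches and both children at each AND node. Its pendants form its *frontier*. The maps generated at $v$ are exactly the combinations of maps generated at the members of a frontier.

A frontier is determined by the lowest large nodes of its derivation. These have disjoint scopes, so there are fewer than $b$ of them. Hence all frontiers can be listed in $O(N_v^b)$ time.

Fix one ordering of all pendants $u$ by nonincreasing $N_u$. For each frontier, solve its members recursively in this order, each for the marginal function of the earlier results. Return the best combination. By Lemma 2.1(b), the factor exceeds that of the pendants by at most $1$. By induction, it is at most $\lceil\log_bm\rceil+1$.

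For the running time, note that the call at a pendant $u$ depends only on the set $P$ of its predecessors in the frontier. We store results so that each pair $(u,P)$ is solved once. Let $Q$ be the set of lowest nodes among the parents of members of $P$. Then $P$ consists exactly of the pendants that precede $u$ and whose parent is in $Q$ or above a node of $Q$. So $u$ and $Q$ determine $P$.

We have $|Q|<b$. By the ordering, each node of $Q$ has at least $N_u$ leaves below it, and the subtree of $v$ contains at most $2kN_v/N_u$ such nodes. Thus $u$ is solved $O((N_v/N_u)^b)$ times. Distinct pendants have disjoint subtrees, so $\sum_uN_u\le N_v$. By induction on $m$, the total time is
$$O(N_v^{b+1})+\sum_uO\big((N_v/N_u)^b\,N_u^{b+1}\big)=O(N_v^{b+1}).\qquad∎$$

To prove Theorem 1.3, enumerate the $O(1)$ equality patterns of $x_1,\dots,x_k$. For each pattern, identify equal variables and apply Theorem 4.9 and Lemma 4.10. Return the best result. For part (b), use $\epsilon=1/(b+1)$, so that $N^{b+1}=O(n^{b+2})$. ∎

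**Remark 4.11.** For a linear objective, one bottom-up pass over the same trees finds an exact optimum. This gives $O(n^6)$ time on monadically dependent classes and $O(n^{1+\epsilon})$ time on nowhere dense classes. The latter case is also listed as open in [24, Table 1].

## 5 Lower Bounds on Trees

### 5.1 Preliminaries

#### 5.1.1 The constraint

Let $h$ be large, and put $\delta=1/h$ and $B=h^{c+3}$. Let $D\ge B$. Take a rooted tree of height $2h$ whose leaves are all at height $0$. Nodes of positive even height have $B$ children, and nodes of odd height have $D$ children. Its size satisfies $(BD)^h\le n\le D^{3h}$.

A set is feasible if it consists of vertices of degree one whose pairwise distances are divisible by $4$. Equivalently, it is a set of leaves that meets at most one child subtree of each node of odd height. A feasible set has at most $B^h$ elements.

One fixed monadic second-order formula expresses this condition on trees. For fixed $h$ and any $k\ge B^h$, so does a first-order formula with $k$ free variables, with repeated entries allowed.

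#### 5.1.2 The objectives

Each node of odd height marks one child, uniformly and independently. For $x\in[0,1]$, let
$$\theta(x)=\begin{cases}e^{-x}&\text{if }x\le\delta,\\ e^{-\delta}(1+\delta-x)&\text{if }x>\delta.\end{cases}$$
This function is positive, decreasing, convex and continuously differentiable. It satisfies $\theta(x)\le e^{-x}$ and $1-\theta(x)\ge e^{-\delta}x$.

We define set functions $f_v$ and $g_v$ at the nodes of even height. At a leaf $v$, both equal $1/2$ on sets containing $v$, and $0$ otherwise. At a higher node $v$, with $w$ ranging over its grandchildren, put
$$x=\frac1B\sum_{w\text{ marked}}f_w,\qquad y=\frac1B\sum_{w\text{ unmarked}}f_w,\qquad z=\frac1B\sum_wg_w,$$
$$f_v=\min\{\tfrac12,\ 1-\theta(x)e^{-y}\},\qquad g_v=\min\{\tfrac12,\ 1-e^{-z}\}.$$
Let $f$ and $g$ be the functions at the root. Note that $g$ does not depend on the marks.

**Lemma 5.1.** Both $f$ and $g$ are objectives. Some feasible set has $f$-value at least $1/(2e)$, while every feasible set has $g$-value at most $2/(h+4)$.

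*Proof.* Both partial derivatives of $1-\theta(x)e^{-y}$ are nonnegative and nonincreasing in each argument. Composing such a function with monotone submodular functions gives a monotone submodular function. Indeed, at a larger set, both the increments of the arguments and the partial derivatives are no larger. Truncation at $1/2$ preserves this property. The same argument applies to $g$.

Starting at the root, follow every child at even heights and the marked child at odd heights. The leaves reached form a feasible set. On this set, every two levels multiply the value of $f_v$ by at least $e^{-\delta}$. Its value at the root is thus at least $e^{-\delta h}/2=1/(2e)$.

Let $m_j$ be the largest value of $g_v$ on feasible sets, for $v$ of height $2j$. At most $B$ grandchildren contribute to $z$, so
$$m_j\le1-e^{-m_{j-1}}\le\frac{2m_{j-1}}{2+m_{j-1}}.$$
Hence $1/m_j\ge1/m_{j-1}+1/2$. Since $m_0=1/2$, we get $m_h\le2/(h+4)$. ∎

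### 5.2 Proof of Theorem 1.4

**Lemma 5.2.** For every fixed set $Q$, we have $\Pr[f(Q)\ne g(Q)]\le n^{1-h^{c+1}/6}$.

*Proof.* Call a node of positive even height *bad* if $z(Q)<\ln2$ and the values $g_w(Q)$ of its marked grandchildren sum to more than $\delta B$.

If no node is bad, then $f_v(Q)=g_v(Q)$ everywhere, by induction on the height. At each node we have $x+y=z$. Either $x\le\delta$ and the two definitions agree, or $z\ge\ln2$ and both values equal $1/2$.

At a node with $z(Q)<\ln2$, the marked sum consists of $B$ independent variables in $[0,1]$, and its mean is at most $B/D$. For large $h$, Chernoff's bound shows that the node is bad with probability at most
$$(eh/D)^{B/h}\le D^{-B/(2h)}\le n^{-B/(6h^2)}=n^{-h^{c+1}/6}.$$
A union bound over the nodes finishes the proof. ∎

Consider an algorithm making at most $n^{h^{c+1}/7}$ evaluations. Fix its random bits and run it on $g$. Its queries and its output are independent of the marks. By Lemma 5.2, with probability at least $9/10$, the functions $f$ and $g$ agree on all these sets. In that event the run on $f$ is identical. By Lemma 5.1, its output is then infeasible or has factor at least $(h+4)/(4e)$. Averaging gives a choice of marks on which this happens with probability at least $9/10$ over the random bits.

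For part (a), let $h$ be the largest integer with $h^{(c+3)h}\le k$. Then $h=\Theta(\log k/\log\log k)$ and $(\log k)^c=o(h^{c+1})$. Letting $D$ grow absorbs any multiplicative constant depending on $k$.

For part (b), take $D=B$. Then $h=\Theta(\log n/\log\log n)$ and $(\log n)^c=o(h^{c+1})$. ∎
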